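\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Rea}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs of bounds on the $d$-dimensional algebraic connectivity of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional algebraic connectivity $a_d(G)$ is the supremum of the spectral gaps of the stiffness matrices of a graph $G$ placed in $\Rea^d$. Lew, Nevo, Peled and Raz showed that for $d\ge3$ one has $a_d(K_{d+1})=1$ and, when $n\ge 2d$,
\[
\left\lceil\frac n{2d}\right\rceil-2d+1\le a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13 .
\]
We give short, self-contained proofs of these statements. The argument also yields the stronger bound $a_d(K_n)\le \frac{n+d+1}{2(d-1)}$ for $n\ge d+5$.
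\end{abstract}

\section{Introduction}

Let $G=([n],E)$ be a graph whose vertices are placed at points $p_1,\dots,p_n\in\Rea^d$. The pair $(G,p)$ is a \emph{framework}. Put $d_{ij}=(p_i-p_j)/\|p_i-p_j\|$, with $d_{ij}=0$ when $p_i=p_j$. The \emph{normalized rigidity matrix} $R=R(G,p)$ is the map from $\Rea^E$ to $(\Rea^d)^n$ given by
\[
(R\omega)_i=\sum_{j:\,ij\in E}\omega_{ij}\,d_{ij},
\]
and the \emph{stiffness matrix} is $L(G,p)=RR^t$. Writing $\lambda_m$ for the $m$-th smallest eigenvalue, Jord\'an and Tanigawa \cite{JT} defined the \emph{$d$-dimensional algebraic connectivity}
\[
a_d(G)=\sup_p\ \lambda_{\binom{d+1}2+1}(L(G,p)).
\]
This number is positive exactly when $G$ is generically rigid in $\Rea^d$, and for $d=1$ it is Fiedler's algebraic connectivity. For complete graphs, $a_1(K_n)=n$ and $a_2(K_n)=n/2$ (see \cite{JT}). The main results of Lew, Nevo, Peled and Raz \cite{LNPR} concern higher dimensions.

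\begin{theorem}[\cite{LNPR}]\label{thm:simplex}
If $d\ge3$, then $a_d(K_{d+1})=1$.
\end{theorem}

\begin{theorem}[\cite{LNPR}]\label{thm:main}
If $d\ge3$ and $n\ge2d$, then
\[
\left\lceil\frac n{2d}\right\rceil-2d+1\le a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13 ,
\]
and $a_d(K_n)\ge n/(2d)$ whenever $2d$ divides $n$.
\end{theorem}

We prove both theorems by evaluating the quadratic form of $L(K_n,p)$ directly. Theorem~\ref{thm:main} will follow from two stronger results. The first is due to the same authors.

\begin{theorem}[\cite{expanders}]\label{thm:lower}
If $d\ge3$ and $n\ge d+1$, then $a_d(K_n)\ge\frac12\lfloor n/d\rfloor$.
\end{theorem}

The second appears to be new.

\begin{theorem}\label{thm:upper}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(a)}] If $n\ge d+2$, then $a_d(K_n)\le n/d$.
\item[\textup{(b)}] If $n\ge d+5$, then $a_d(K_n)\le \dfrac{n+d+1}{2(d-1)}$.
\end{enumerate}
\end{theorem}

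\begin{proof}[Deduction of Theorem~\ref{thm:main}]
The lower bounds are immediate from Theorem~\ref{thm:lower}. For the upper bound, set $B=\frac{2n}{3(d-1)}+\frac13$ and note that
\begin{equation}\label{eq:compare}
\frac{n+d+1}{2(d-1)}\le B\iff n\ge d+5,
\qquad
\frac nd\le B\iff n(d-3)\le d(d-1).
\end{equation}
So part (b) suffices unless $2d\le n\le d+4$. In that case $d\le4$ and $n\le 8$, and part (a) suffices.
\end{proof}

In \cite{LNPR}, the lower bound comes from a full eigenbasis for a Tur\'an graph placed on the crosspolytope, together with a vertex deletion lemma. The shorter proof in \cite{expanders} goes through a general partition theorem, which is proved by splitting a correction term off $R^tR$ and counting eigenvalues block by block. We keep the limiting configuration of \cite{expanders} and replace its analysis by one expansion of squares. That expansion is related to the decomposition of blow-ups by Jung and Lew \cite{JL}. For Theorem~\ref{thm:simplex} we use the regular simplex and the four-cycle test vector of \cite{LNPR}, but need neither a spectrum, nor interlacing, nor induction on $d$. The complete spectra computed in \cite{LNPR} are not needed, and we do not rederive them.

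The upper bound in \cite{LNPR} is obtained by estimating the sum of the $n$ largest eigenvalues with Ky Fan's theorem. We instead build test vectors from one affine dependency among the points. Test vectors of the form $(f_iw)_i$ were used by Presenza, Mas, Giribet and Alvarez-Hamelin \cite{PMGA} to prove $a_d(G)\le a_1(G)$. Tangential components and Frobenius norms were used by Wang and Lu \cite{WL} to bound the second largest eigenvalue of spherical frameworks.

Our proof also closes a gap. The argument in the arXiv version of \cite{LNPR} gives
\[
a_d(K_n)\le\frac{2n(n-3)/3}{(d-1)n-\binom{d+1}2},
\]
and its last step replaces this denominator by the larger number $(d-1)n$ in an error term. The displayed quantity is at most $B$ only when $n\ge(d^3-d)/(6d-10)$, which fails for instance at $d=11$, $n=22$.

\medskip
\textbf{Outline}: Section~\ref{sec:form} collects two facts about the quadratic form of the stiffness matrix. Theorems~\ref{thm:simplex}, \ref{thm:lower} and \ref{thm:upper} are proved in Sections~\ref{sec:simplex}, \ref{sec:lower} and \ref{sec:upper}, which completes the proof of the main results. Section~\ref{sec:small} is a supplement extending the bound $a_d(K_n)\le B$ to $d+1\le n<2d$, as stated in \cite[Theorem 1.6]{LNPR}. Section~\ref{sec:conclude} recalls the main open problem.

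\section{The stiffness form}\label{sec:form}

From now on $G=K_n$ with $n\ge d+1$, and $\lambda=\lambda(p)$ denotes $\lambda_{\binom{d+1}2+1}(L(K_n,p))$. For $x=(x_1,\dots,x_n)\in(\Rea^d)^n$, the quadratic form of $L(K_n,p)$ is
\[
Q_p(x)=\|R^tx\|^2=\sum_{i<j}\ip{x_i-x_j}{d_{ij}}^2 .
\]
Call $p$ \emph{nondegenerate} if its points are distinct and do not lie in a hyperplane. The following lemma (compare \cite[Lemma 2.4]{LNPR}) allows us to assume this in all upper bounds.

\begin{lemma}
The number $a_d(K_n)$ is the supremum of $\lambda(p)$ over nondegenerate $p$.
\end{lemma}

\begin{proof}
Any $p$ is a limit of nondegenerate configurations $p'$. The terms of $Q_{p'}$ with $p_i\ne p_j$ sum to a form that tends to $Q_p$, and the other terms are nonnegative. Hence $\liminf\lambda(p')\ge\lambda(p)$.
\end{proof}

Let $T$ be the space of \emph{trivial motions} $(Ap_i+b)_{i\in[n]}$, where $A$ is skew-symmetric and $b\in\Rea^d$. It lies in the kernel of $L(K_n,p)$, and it has dimension $\binom{d+1}2$ when $p$ is nondegenerate. A vector $y$ is orthogonal to $T$ if and only if
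\begin{equation}\label{eq:perp}
\sum_i y_i=0\qquad\text{and}\qquad\sum_i\ip{Ap_i}{y_i}=0\ \text{ for all skew-symmetric }A .
\end{equation}

\begin{lemma}\label{lem:test}
If $p$ is nondegenerate and $y\perp T$, then every $x$ satisfies
\[
Q_p(x)\ge\lambda\left(\|x\|^2-\|x-y\|^2\right).
\]
\end{lemma}

\begin{proof}
Let $t$ be the orthogonal projection of $x$ to $T$. Then $Q_p(x)=Q_p(x-t)\ge\lambda(\|x\|^2-\|t\|^2)$. Since $t$ is also the projection of $x-y$, we have $\|t\|\le\|x-y\|$.
\end{proof}

\section{The simplex graph}\label{sec:simplex}

We prove Theorem~\ref{thm:simplex}. For $n=d+1$, the matrix $R$ has $2\binom{d+1}2$ rows and $\binom{d+1}2$ columns. Thus $\lambda$ is the least eigenvalue of $R^tR$, that is,
\[
\lambda=\min_{\omega\ne0}\ \|R\omega\|^2/\|\omega\|^2 .
\]

\subsection{Lower bound}

Let $p_i=e_i$ be the standard basis vectors of $\Rea^{d+1}$, and identify their affine span with $\Rea^d$. For $j\ne i$, the $j$-th coordinate of $(R\omega)_i=\sum_{j\ne i}\omega_{ij}(e_i-e_j)/\sqrt2$ is $-\omega_{ij}/\sqrt2$. Therefore $\|R\omega\|^2\ge\sum_i\sum_{j\ne i}\omega_{ij}^2/2=\|\omega\|^2$, and $\lambda\ge1$.

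\subsection{Upper bound}

Let $p$ be nondegenerate, and write $\ell_{ij}=\|p_i-p_j\|$. As $n\ge4$, we may define $\omega$ by
\[
\omega_{12}=\ell_{12},\quad\omega_{23}=-\ell_{23},\quad\omega_{34}=\ell_{34},\quad\omega_{14}=-\ell_{14},
\]
with all other entries zero. The nonzero components of $R\omega$ are $p_4-p_2$, $p_3-p_1$, $p_2-p_4$ and $p_1-p_3$, so
\begin{equation}\label{eq:cycle}
\|R\omega\|^2=2(\ell_{13}^2+\ell_{24}^2),\qquad
\|\omega\|^2=(\ell_{12}^2+\ell_{34}^2)+(\ell_{14}^2+\ell_{23}^2).
\end{equation}
Label the four vertices so that $\ell_{13}^2+\ell_{24}^2$ is the least of the three sums in parentheses. Then $\|R\omega\|\le\|\omega\|$, and $\lambda\le1$. \qed

\section{A lower bound for $K_n$}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split $[n]$ into parts $V_1,\dots,V_d$, each of size at least $m=\lfloor n/d\rfloor$. In $\Rea^d$, set
\[
u=(1,\dots,1)/\sqrt d,\qquad c_{aa}=u,\qquad c_{ab}=(e_a-e_b)/\sqrt2\quad(a\ne b).
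\]
Place each $i\in V_a$ at $e_a+\varepsilon i u$. As $\varepsilon\downarrow0$, the direction of an edge between $V_a$ and $V_b$ tends to $\pm c_{ab}$, including when $a=b$. So $Q_p$ tends to a form $Q_0$. Expanding the squares and writing $s_a=\sum_{i\in V_a}x_i$, we get
\[
Q_0(x)=\sum_a\sum_{i\in V_a}\sum_b|V_b|\ip{x_i}{c_{ab}}^2
-\sum_a\ip{s_a}{c_{aa}}^2-2\sum_{a<b}\ip{s_a}{c_{ab}}\ip{s_b}{c_{ab}} .
\]
The last two sums vanish under the $\binom{d+1}2$ linear conditions $\ip{s_a}{c_{ab}}=0$, $a\le b$. To bound the first sum, let $z\in\Rea^d$ and let $\bar z$ be the mean of its coordinates. Then $\sum_b(z_b-z_a)^2\ge\sum_b(z_b-\bar z)^2=\|z\|^2-\ip zu^2$, whence
\[
\sum_b\ip z{c_{ab}}^2=\ip zu^2+\frac12\sum_b(z_b-z_a)^2\ge\frac12\|z\|^2 .
\]
Thus $Q_0(x)\ge\frac m2\|x\|^2$ on a subspace of codimension at most $\binom{d+1}2$. By the min--max principle and continuity of eigenvalues, $\lim_{\varepsilon\downarrow0}\lambda(p)\ge m/2$.
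\end{proof}

\section{Upper bounds for $K_n$}\label{sec:upper}

Fix a nondegenerate $p$. A \emph{dependency} is a unit vector $f\in\Rea^n$ with $\sum_if_i=0$ and $\sum_if_ip_i=0$. Every set of $d+2$ vertices supports one. Throughout this section, $\sum_w$ denotes a sum over an orthonormal basis of $\Rea^d$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $f$ be a dependency. For a unit vector $w$, the unit vector $x^w=(f_iw)_i$ satisfies \eqref{eq:perp}. Hence
\[
d\lambda\le\sum_wQ_p(x^w)=\sum_{i<j}(f_i-f_j)^2=n.\qedhere
\]
\end{proof}

For part (b), we choose $f$ to vanish on a tight cluster of $n-d-2$ points. The other vertices then move perpendicularly to the direction of the cluster, which saves half the cost of the edges into it. For $p_i\ne0$, write
\[
u_i=p_i/\|p_i\|,\qquad P_i=I-u_iu_i^t .
\]

\begin{lemma}\label{lem:cluster}
Let $2\le k<n$. There is a set $C$ of $k$ vertices with the following property. If $p$ is translated so that $\sum_{j\in C}p_j=0$, then every $i\notin C$ has $p_i\ne0$ and
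\[
\sum_{j\in C}\|P_id_{ij}\|^2\le\frac{k-1}2 .
\]
\end{lemma}

\begin{proof}
Choose the $k$-set $C$ minimizing $\sum_{j,l\in C}\|p_j-p_l\|^2$, and move its centroid to the origin. Fix $i\notin C$, and put $r=\|p_i\|$ and $\sigma^2=\frac1k\sum_{j\in C}\|p_j\|^2>0$. Exchanging $j\in C$ for $i$ cannot decrease the minimized sum, so
\[
\sum_{l\in C\setminus\{j\}}\|p_i-p_l\|^2\ge\sum_{l\in C\setminus\{j\}}\|p_j-p_l\|^2 .
\]
Summing over $j$ gives $(k-1)k(r^2+\sigma^2)\ge2k^2\sigma^2$, that is, $2kr^2\ge(k+1)(r^2+\sigma^2)$. In particular $r>0$. By Cauchy--Schwarz,
\[
\sum_{j\in C}\ip{u_i}{d_{ij}}^2\ge\frac{\big(\sum_{j\in C}\ip{u_i}{p_i-p_j}\big)^2}{\sum_{j\in C}\|p_i-p_j\|^2}
=\frac{kr^2}{r^2+\sigma^2}\ge\frac{k+1}2 .
\]
It remains to note that $\|P_id_{ij}\|^2=1-\ip{u_i}{d_{ij}}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $k=n-d-2\ge3$. Take $C$ and the origin as in Lemma~\ref{lem:cluster}, and let $f$ be a dependency supported on the set $U$ of the other $d+2$ vertices. Put $M=\sum_{i\in U}f_iu_iu_i^t$, and let $\Phi=\sum_{i,j\in U}f_if_j\ip{u_i}{u_j}^2$ be its squared Frobenius norm. For $w\in\Rea^d$, define
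\[
x^w_i=y^w_i=f_iP_iw\quad(i\in U),\qquad\quad x^w_j=0,\quad y^w_j=Mw/k\quad(j\in C).
\]

The vector $y^w$ satisfies \eqref{eq:perp}. Indeed, $\sum_{i\in U}f_iP_i=-M$ gives the first condition. The second follows from $\ip{Ap_i}{P_iw}=\ip{Ap_i}{w}$ and $\sum_{i\in U}f_ip_i=\sum_{j\in C}p_j=0$. So Lemma~\ref{lem:test} yields
\begin{equation}\label{eq:below}
\sum_wQ_p(x^w)\ge\lambda\,(d-1-\Phi/k).
\end{equation}

We now bound the same sum from above, edge by edge. Edges inside $C$ contribute nothing. An edge from $i\in U$ to $j\in C$ contributes $f_i^2\|P_id_{ij}\|^2$, so these edges total at most $(k-1)/2$. An edge $ij$ inside $U$ contributes $\|(f_iP_i-f_jP_j)d_{ij}\|^2$. On a plane containing $0$, $p_i$ and $p_j$, the maps $P_i$ and $P_j$ act as rank-one projections whose Frobenius inner product is $\ip{u_i}{u_j}^2$. The unit vector $d_{ij}$ lies in this plane, and the Frobenius norm dominates the operator norm, so
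\[
\|(f_iP_i-f_jP_j)d_{ij}\|^2\le f_i^2+f_j^2-2f_if_j\ip{u_i}{u_j}^2 .
\]
Summed over the pairs in $U$, the right side equals $(d+1)-(\Phi-1)$. Comparing with \eqref{eq:below}, we obtain
\[
\lambda\,(d-1-\Phi/k)\le d+2-\Phi+\frac{k-1}2=\frac{n+d+1}2-\Phi .
\]
By part (a), $\lambda\le1+(k+2)/d\le k$. Hence $\lambda\Phi/k\le\Phi$, and $\lambda(d-1)\le(n+d+1)/2$.
\end{proof}

\section{Fewer than $2d$ vertices}\label{sec:small}

This section is not used in the proofs of Theorems~\ref{thm:simplex}--\ref{thm:upper}. Below $n=2d$, those theorems miss the bound $B$ for at most two values of $n$, which we treat here for completeness.

\begin{proposition}
For all $d\ge3$ and $n\ge d+1$, we have $a_d(K_n)\le B=\frac{2n}{3(d-1)}+\frac13$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:simplex} and \ref{thm:upper} and by \eqref{eq:compare}, we may assume that either $n=d+3$ and $d\ge10$, or $n=d+4$ and $d\ge7$. Suppose that $\lambda>B$ for some nondegenerate $p$. Then $\ker R$ has dimension $q=\binom n2-dn+\binom{d+1}2=\binom{n-d}2$, and the orthogonal projection $Z$ onto $\ker R$ satisfies
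\begin{equation}\label{eq:Z}
\|R\omega\|^2\ge B\left(\|\omega\|^2-\omega^tZ\omega\right)\qquad\text{for all }\omega .
\end{equation}

First let $(d,n)\ne(7,11)$, so that $1<B\le3/2$. By averaging, some set $S$ of four vertices has
\[
z:=\sum_{e\subset S}Z_{ee}\le 6q\Big/\binom n2<1 .
\]
Let $m_1,m_2,m_3$ be the sums of squared edge lengths in the three perfect matchings of $S$, and scale $p$ so that $m_1+m_2+m_3=1$. For $v$ in the plane $H=\{v\in\Rea^3:v_1+v_2+v_3=0\}$, let $\omega_v$ take the value $v_a\ell_e$ on each edge $e$ of the $a$-th matching, and $0$ elsewhere. Then
\[
\|\omega_v\|^2=\sum_am_av_a^2,\qquad\|R\omega_v\|^2=\|v\|^2-2\|\omega_v\|^2 .
\]
The second identity holds at $(1,-1,0)$ and its permutations by \eqref{eq:cycle}, and these values determine a quadratic form on $H$.

The form $\|\omega_v\|^2$ on $H$ has eigenvalues $b\ge b'>0$ with $b+b'=2/3$. Let $v,v'$ be corresponding orthonormal eigenvectors. Since $\omega_v\perp\omega_{v'}$, the Rayleigh quotients $\zeta,\zeta'\ge0$ of $Z$ at these two vectors have sum at most $z$. By \eqref{eq:Z},
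\[
(B+2)b-1\le Bb\,\zeta,\qquad(B+2)b'-1\le Bb'\zeta'\le Bb\,\zeta' .
\]
The first inequality gives $b\le1/(B+2-Bz)$, and the sum of the two gives $\frac23(B-1)\le Bbz$. Eliminating $b$, we find
\[
6q\Big/\binom n2\ge z\ge\frac{2(B+2)}{B(2B+1)}(B-1)\ge\frac76(B-1).
\]
For $n=d+3$ this implies $7d^2-46d+123\le0$, which never holds. For $n=d+4$ it implies $35d^2-403d+1068\le0$, which fails for $d\ge8$.

For $(d,n)=(7,11)$, where $B=14/9$ and $q=6$, we use the trace argument of \cite{LNPR}. Let $\Pi$ be the orthogonal projection onto the $44$-dimensional space of all $\omega$ with $\sum_{j\ne i}\omega_{ij}=0$ for every $i$. By symmetry and these equations, $\Pi$ has entries $4/5$ on the diagonal and $-4/45$ at pairs of adjacent edges. The matrix $R^tR$ has entries $2$ on the diagonal, $\ip{d_{ij}}{d_{il}}$ at the pair $(ij,il)$, and $0$ elsewhere. The cosines of the angles of a triangle, possibly flat, sum to at least $1$. Hence
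\[
\operatorname{Tr}(\Pi R^tR)\le88-\frac8{45}\binom{11}3=\frac{528}9 .
\]
But summing \eqref{eq:Z} over an orthonormal basis of the image of $\Pi$ shows that this trace is at least $B(44-6)=532/9$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

For fixed $d\ge3$ and $n\to\infty$, Theorems~\ref{thm:lower} and \ref{thm:upper} give
\[
\frac n{2d}-O(1)\le a_d(K_n)\le\frac n{2(d-1)}+O(1).
\]
The lower bound is expected to be the correct one.

\begin{conjecture}[\cite{expanders}]
If $d\ge3$ and $n\ge d+1$, then $a_d(K_n)=\max\{1,\,n/(2d)\}$.
\end{conjecture}

In our argument, the remaining factor $d/(d-1)$ comes from discarding the radial direction at each vertex of $U$. We do not know how to avoid this loss.

\end{document}
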